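\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\Sb}{\mathbb{S}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of blow-up for $\mu$CH and $\mu$DP]{A short proof
of blow-up for the generalized periodic Camassa-Holm and
Degasperis-Procesi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B44, 35G25}

\begin{abstract}
The periodic $\mu$-Camassa-Holm and $\mu$-Degasperis-Procesi equations
are studied for data in $H^s$, $s>3/2$. The blow-up theorem of Fu, Liu
and Qu, including its bound on the life span, is proved by evaluating
the equation at one point of space-time. The hypothesis is weakened and
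the bound is improved. The same argument gives their three other
integral criteria for these equations.
\end{abstract}

\maketitle

\section{Introduction}

This note deals with the initial-value problem
\begin{equation}\label{ivp}
\left\{
\begin{aligned}
&m_t+um_x+\lambda u_xm=0,\quad m=\mu(u)-u_{xx},
   &&t>0,\ x\in\Sb,\\
&u(0,x)=u_0(x), &&x\in\Sb,
\end{aligned}
\right.
\end{equation}
where $\Sb=\mathbb{R}/\mathbb{Z}$ and $\mu(u)=\int_{\Sb}u\,dx$. For
$\lambda=2$ this is the $\mu$CH equation of Khesin, Lenells and
Misio{\l}ek \cite{KLM}, a relative of the Camassa-Holm and
Hunter-Saxton equations. For $\lambda=3$ it is the $\mu$DP equation of
Lenells, Misio{\l}ek and T{\i}\u{g}lay \cite{LMT}. Write
\[
\mu_0=\mu(u_0),\quad \mu_1=\|u_0'\|_{L^2},\quad \mu_2=\|u_0\|_{L^2},
\quad V_0=\int_{\Sb}(u_0')^3\,dx .
\]

Nonconstant smooth solutions of the $\mu$CH equation were shown in
\cite{KLM} to blow up when $4|\mu_0|\le\mu_1$. The main blow-up theorem
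of Fu, Liu and Qu \cite[Theorem 3.3]{FLQ} requires only that
$u_0\in H^s$, $s>3/2$, and $(\sqrt3/\pi)|\mu_0|<\mu_1$. It asserts that
the life span $T$ satisfies
\begin{equation}\label{old}
T\le\inf_{\alpha\in I}\left(\frac{6}{1-6\alpha|\mu_0|}
+\frac{4\pi^2\alpha\,(1+|V_0|)}
{6\pi^2\alpha\mu_1^4-3|\mu_0|\mu_1^2}\right),
\end{equation}
where $I=\big(\frac{|\mu_0|}{2\pi^2\mu_1^2},\frac1{6|\mu_0|}\big)$, read
as $(0,\infty)$ if $\mu_0=0$, and that the wave breaks:
\begin{equation}\label{break}
\liminf_{t\uparrow T}\Big(\inf_{x\in\Sb}u_x(t,x)\Big)=-\infty .
\end{equation}
Their proof passes to $H^3$ data and follows the Lyapunov function
$\int_{\Sb}u_x^3\,dx$ of Constantin and Escher \cite{CE1}. The
inequalities of Young, Wirtinger and H\"older lead to a differential
inequality with a free parameter, which is integrated in two stages.
This function was later used for the equations with linear dispersion
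in \cite{GLZ,Guo}. By a different route, through an analysis of planar
central-force systems, Preston \cite{Pr} proved for both equations that
a $C^2$ solution breaks down exactly when $\mu_0-u_0''$ changes sign.
That criterion is sharp, but its statement includes no bound for $T$,
and it does not cover all $H^s$ data when $s\le5/2$.

Our goal is a simpler proof of the theorem of Fu, Liu and Qu at full
strength. We show ({\bf Theorem \ref{tCH}}) that
\[
|\mu_0|<2\mu_1\quad\Longrightarrow\quad
T\le\frac{16\mu_1}{4\mu_1^2-\mu_0^2},
\]
which implies \eqref{old}. For $\tau<T$ we look at a point where
\[
\min(t,\tau-t)\,|u_x(t,x)|
\]
is largest. Maximality prevents the slope from changing quickly there,
while the equation forces it to change at a rate proportional to its
square. Comparing the two rates bounds $\tau$. The sign of the slope
plays no role, so we need not wait for a steep negative slope to form.
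The only estimates are $\|u_x\|_{L^2}\le\|u_x\|_{L^\infty}$,
$|u-\mu_0|\le\frac14\|u_x\|_{L^\infty}$ and a completed square. There is
no Lyapunov function, no Riccati inequality to integrate, and no
reduction to smoother data. The argument also replaces the separate
proofs of Theorems 3.5, 3.6 and 3.7 of \cite{FLQ}
({\bf Remark \ref{rH2}} and {\bf Theorem \ref{tDP}}).

Maximizing a quantity weighted by the distance to the boundary is a
classical device for interior estimates in elliptic and parabolic
problems; see Schoen \cite{Sch} and the related doubling method of
Pol\'a\v{c}ik, Quittner and Souplet \cite{PQS}. In wave breaking, the
joint use of the largest and smallest slopes goes back to Seliger
\cite{Se}. It was made rigorous in \cite{CE2} and applied to the $\mu$CH
equation in \cite{GLZ}. For perturbed Burgers equations, Botelho, Nguyen
and Roy \cite{BNR} estimate the source using $\|u_x\|_{L^\infty}$ and
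exploit the decrease of a dominant positive slope. These wave-breaking
arguments start from a sufficiently negative initial slope. Here that
assumption is replaced by the weight in time and a conserved lower bound
for $\|u_x\|_{L^\infty}$.

Section 2 contains the local theory, the equation for the slope and the
weighted maximum lemma. Section 3 gives the blow-up scenario and then
the blow-up results for the two equations.

\vskip 0.1cm
\noindent{\it Notation}. Function spaces are taken over $\Sb$, and
$\lambda\in\{2,3\}$. We put $A=\mu-\partial_x^2$ and
$\Lambda=(1-\partial_x^2)^{1/2}$. Results of \cite{FLQ} are numbered as
in the arXiv version. None of them is used in the proofs.

\section{Preliminaries}

We begin with two standard results. The Fourier multiplier
$A^{-1}\partial_x$ is skew-adjoint and of order $-1$, and
$A^{-1}\partial_x^2f=\mu(f)-f$. The mean of $u$ is conserved, and
\eqref{ivp} is understood in the form
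\begin{equation}\label{nonlocal}
u_t+uu_x=G:=-A^{-1}\partial_x
\Big(\lambda\mu_0u+\frac{3-\lambda}2u_x^2\Big).
\end{equation}

\begin{prop}[\cite{KLM,LMT}; see also \cite{Ka}]\label{pLWP}
For $u_0\in H^s$, $s>3/2$, equation \eqref{nonlocal} has a unique
maximal solution $u\in C([0,T);H^s)\cap C^1([0,T);H^{s-1})$, $T>0$, with
$u(0)=u_0$. If $T<\infty$, then $\|u(t)\|_{H^s}$ is unbounded on $[0,T)$.
\end{prop}

\begin{lemma}[Kato-Ponce \cite{KP}]\label{lKP}
For $s>1$,
\begin{align*}
\|f^2\|_{H^{s-1}}&\le C_s\|f\|_{L^\infty}\|f\|_{H^{s-1}},\\
\|[\Lambda^s,f]g\|_{L^2}&\le C_s\big(\|f'\|_{L^\infty}\|g\|_{H^{s-1}}
+\|f\|_{H^s}\|g\|_{L^\infty}\big).
\end{align*}
\end{lemma}

Lemma \ref{lKP} is needed for \eqref{break} only, and not for the bounds
on $T$.

From now on $u$ is the solution in Proposition \ref{pLWP}. It is $C^1$
in $(t,x)$ by the Sobolev embedding. Set $N(t)=\|u_x(t)\|_{L^\infty}$.
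Averaging $|u(t,x)-u(t,x+y)|\le N(t)|y|$ over $|y|\le1/2$ gives
\begin{equation}\label{quarter}
|u(t,x)-\mu_0|\le\tfrac14N(t).
\end{equation}
Let $q$ be the flow defined by $q_t=u(t,q)$, $q(0,x)=x$, and let
\[
w(t,x)=u_x(t,q(t,x)).
\]
Since $q_x=\exp\int_0^tw\,dt'>0$, each $q(t,\cdot)$ is a diffeomorphism
of $\Sb$, and $\max_x|w(t,x)|=N(t)$. The following familiar identities
can be checked directly at this regularity.

\begin{lemma}\label{lslope}
The derivative $w_t$ exists, is continuous, and is given by
\begin{equation}\label{slope}
-w_t=\frac{\lambda-1}2w^2+\frac{3-\lambda}2\|u_x\|_{L^2}^2
-\lambda\mu_0\big(u(t,q)-\mu_0\big).
\end{equation}
If $\lambda=2$, then $\|u_x(t)\|_{L^2}=\mu_1$ on $[0,T)$.
\end{lemma}

\begin{proof}
We have $G\in C([0,T);H^s)\subset C([0,T);C^1)$. Differentiating
$u(t,q)=u_0+\int_0^tG(t',q)\,dt'$ in $x$ gives
$wq_x=u_0'+\int_0^tG_x(t',q)q_x\,dt'$. As $q_{xt}=wq_x$, it follows that
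$w_t+w^2=G_x(t,q)$, which is \eqref{slope}. For $\lambda=2$ we have
$\|u_x\|_{L^2}^2=\int_{\Sb}w^2q_x\,dx$, with time derivative
\[
\int_{\Sb}(2w_t+w^2)\,wq_x\,dx
=\int_{\Sb}\big(4\mu_0(u-\mu_0)-\|u_x\|_{L^2}^2\big)u_x\,dx=0.\qedhere
\]
\end{proof}

The next lemma is the key step. It does not use the equation.

\begin{lemma}\label{lmax}
Let $a,c>0$. Suppose that $N(t)\ge a$ on $[0,T)$, and that
$|w_t(t,x)|\ge cN(t)^2$ whenever $|w(t,x)|=N(t)$. Then $T\le 2/(ac)$.
\end{lemma}

\begin{proof}
Fix $\tau\in(0,T)$, put $d(t)=\min(t,\tau-t)$, and let $(t_0,x_0)$
maximize $d|w|$ on $[0,\tau]\times\Sb$. The choice $t=\tau/2$ shows that
the maximum is at least $a\tau/2$. Hence $0<t_0<\tau$ and
$|w(t_0,x_0)|=N(t_0)=:N$. Keep $x_0$ fixed and move $t$ by a small amount
$h>0$, forward or backward, in the direction in which $|w|$ increases.
By maximality,
\[
\big(d(t_0)-h\big)\big(N+cN^2h+o(h)\big)\le d(t_0)N .
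\]
The terms of order $h$ give $d(t_0)N\le1/c$. Thus $a\tau/2\le1/c$ for
every $\tau<T$.
\end{proof}

\section{Blow-up solutions}

We first record how a solution can cease to exist. The energy estimate
below is the usual one, as in \cite[Theorem 3.1]{FLQ}.

\begin{theorem}\label{tscen}
Let $u_0\in H^s$, $s>3/2$. If $T<\infty$, then \eqref{break} holds.
\end{theorem}

\begin{proof}
Otherwise $u_x\ge-M$ on $[0,T)\times\Sb$ for some $M>0$. By periodicity
$|u-\mu_0|\le M$, so \eqref{slope} gives $w_t\le\lambda|\mu_0|M$. Hence
$N$ is bounded on $[0,T)$. The function $f=\Lambda^su$ solves
\[
f_t+uf_x=R:=\Lambda^sG-[\Lambda^s,u]u_x,
\]
and $\|R\|_{L^2}\le C(1+N)\|f\|_{L^2}$ by Lemma \ref{lKP}. Since $u$ is
Lipschitz in $x$ and $f\in C([0,T);L^2)$, Friedrichs mollification
justifies the identity
\[
\|f(t)\|_{L^2}^2=\|f(0)\|_{L^2}^2
+\int_0^t\!\int_{\Sb}(u_xf^2+2fR)\,dx\,dt'.
\]
Gronwall's inequality now bounds $\|u\|_{H^s}$ on $[0,T)$, contrary to
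Proposition \ref{pLWP}.
\end{proof}

\subsection{Blow-up for the $\mu$CH equation}

Here is the main result.

\begin{theorem}\label{tCH}
Let $\lambda=2$ and $u_0\in H^s$, $s>3/2$. If $|\mu_0|<2\mu_1$, then
\begin{equation}\label{new}
T\le\frac{16\mu_1}{4\mu_1^2-\mu_0^2}
\end{equation}
and \eqref{break} holds. In particular, if
$(\sqrt3/\pi)|\mu_0|<\mu_1$, then \eqref{old} and \eqref{break} hold.
\end{theorem}

\begin{proof}
We have $N(t)\ge\|u_x(t)\|_{L^2}=\mu_1$. Wherever $|w|=N$, \eqref{slope}
and \eqref{quarter} give
\[
-2w_t\ge N^2-|\mu_0|N+\mu_1^2
=\Big(1-\frac{\mu_0^2}{4\mu_1^2}\Big)N^2
+\Big(\mu_1-\frac{|\mu_0|N}{2\mu_1}\Big)^2 .
\]
Lemma \ref{lmax} with $a=\mu_1$ and $2c=1-\mu_0^2/(4\mu_1^2)$ yields
\eqref{new}, and Theorem \ref{tscen} yields \eqref{break}.

It remains to compare constants. Suppose that
$\rho:=3\mu_0^2/(\pi^2\mu_1^2)<1$. Since $\pi^2<12$, we have
$\mu_0^2/(4\mu_1^2)\le\rho$, so \eqref{new} applies and gives
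$T\le4/(\mu_1(1-\rho))$. For $\alpha\in I$, both $6\alpha|\mu_0|$ and
$|\mu_0|/(2\pi^2\alpha\mu_1^2)$ lie in $[\rho,1)$. The bracket in
\eqref{old} is therefore at least
\[
\frac1{1-\rho}\Big(2+2+2+\frac2{3\mu_1^4}\Big)
\ge\frac{4\,(16/3)^{1/4}}{\mu_1(1-\rho)}>T,
\]
by the arithmetic-geometric mean inequality.
\end{proof}

This finishes the proof of the theorem of Fu, Liu and Qu. The rest of
the note concerns their other criteria.

\begin{remark}\label{rH2}
Let $H_2=\int_{\Sb}\big(\mu_0u_0^2+\frac12u_0(u_0')^2\big)dx$ and
$D=\mu_1^4+4\mu_0^2\mu_1^2-8\mu_0H_2$. Theorem 3.5 of \cite{FLQ} states
that $D>0$ implies \eqref{break} and $T\le6+2(1+|V_0|)/(3D)$. This is a
special case of Theorem \ref{tCH}. Indeed, $\mu_2\ge|\mu_0|$ and
$|u_0-\mu_0|\le\frac12\|u_0'\|_{L^1}\le\frac12\mu_1$, so
\[
D=\mu_1^4-8\mu_0^2\mu_2^2-4\mu_0\int_{\Sb}(u_0-\mu_0)(u_0')^2dx
\le\mu_1^4+2|\mu_0|\mu_1^3-8\mu_0^4 .
\]
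The polynomial $1+2r-8r^4$ is at most $2$ for $r\ge0$ and is negative
for $r\ge3/4$. Hence $D>0$ forces $|\mu_0|<\frac34\mu_1$ and
$D\le2\mu_1^4$. By \eqref{new},
\[
T\le\frac5{\mu_1}\le\frac{4\,(8/3)^{1/4}}{\mu_1}
\le6+\frac1{3\mu_1^4}\le6+\frac2{3D}.
\]
\end{remark}

\begin{remark}
For the pointwise criterion \cite[Theorem 3.4]{FLQ} we have nothing
simpler than the original Riccati argument, which runs as follows.
Suppose that $K^2:=\frac2{\sqrt3}|\mu_0|\mu_1-\mu_1^2\ge0$ and
$W:=-\min u_0'>K\ge0$. The formula
$u(t,x)-\mu_0=\int_0^1(y-\frac12)u_x(t,x+y)\,dy$ gives
$|u-\mu_0|\le\mu_1/\sqrt{12}$, so $-2w_t\ge w^2-K^2$. Along a
characteristic with initial slope $-W$, the function $z=-w-K$ stays
positive and satisfies $z_t\ge z^2/2$. Thus
$T\le2/(W-K)\le2/(W-\sqrt{KW})$.
\end{remark}

\subsection{Blow-up for the $\mu$DP equation}

Let $\lambda=3$ and $g=A^{-1}\partial_xu$, so that
$u_t+uu_x=-3\mu_0g$. The quantities $\|u\|_{L^2}$ and
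\[
\tilde H_2=\int_{\Sb}\Big(\frac32\mu_0g^2+\frac16u^3\Big)dx
\]
are conserved \cite{LMT}. To see this, note that
$\int_{\Sb}ug\,dx=\int_{\Sb}g\,dx=0$ and
$g_t=\frac12(u^2-\mu(u^2))-3\mu_0A^{-1}\partial_xg$. It follows that
$\frac d{dt}\int_{\Sb}u^2dx=0$ and
\[
\frac d{dt}\int_{\Sb}g^2dx=\int_{\Sb}u^2g\,dx,\qquad
\frac d{dt}\int_{\Sb}u^3dx=-9\mu_0\int_{\Sb}u^2g\,dx .
\]

\begin{theorem}\label{tDP}
Let $\lambda=3$ and $u_0\in H^s$, $s>3/2$. Suppose that either
\begin{enumerate}
\item[(i)] $a:=2\pi(\mu_2^2-\mu_0^2)^{1/2}>\frac34|\mu_0|$, or
\item[(ii)] $\mu_0\tilde H_2\le0$ and $a:=4|\mu_0|>0$.
\end{enumerate}
Then $T\le8/(4a-3|\mu_0|)$ and \eqref{break} holds.
\end{theorem}

\begin{proof}
In case (i), Wirtinger's inequality gives
$N\ge\|u_x\|_{L^2}\ge2\pi\|u-\mu_0\|_{L^2}=a$. In case (ii),
$\mu_0\int_{\Sb}u^3dx\le6\mu_0\tilde H_2\le0$, so at each time there is a
point with $\mu_0u\le0$. There $|u-\mu_0|\ge|\mu_0|$, and
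\eqref{quarter} again gives $N\ge a$. Wherever $|w|=N$, \eqref{slope}
and \eqref{quarter} yield
\[
-w_t\ge N^2-\frac34|\mu_0|N\ge\Big(1-\frac{3|\mu_0|}{4a}\Big)N^2 .
\]
Now apply Lemma \ref{lmax} and Theorem \ref{tscen}.
\end{proof}

\begin{remark}
Theorem \ref{tDP} contains Theorems 3.6 and 3.7 of \cite{FLQ}, with
their bounds on $T$. If $\mu_0=0$, case (i) covers every $u_0$ except
the stationary datum $0$. Let $\mu_0\ne0$.

Theorem 3.6 assumes (ii) and asserts that
$T\le1+(1+|u_0'(\xi_0)|)/(3\mu_0^2)$, where $\mu_0u_0(\xi_0)\le0$. This
follows from
\[
T\le\frac8{13|\mu_0|}<\frac2{\sqrt3\,|\mu_0|}\le1+\frac1{3\mu_0^2}.
\]

With $a$ as in (i), the hypothesis of Theorem 3.7 reads
$8a^2>9\mu_2^2$, which implies (i). In terms of
$\theta=\frac94\alpha|\mu_0|$, its conclusion is that
\[
T\le B:=\frac3{2(1-\theta)}+\frac{1+|V_0|}{b},\qquad
b=9\mu_0^2\Big(a^2-\frac{9\mu_2^2}{8\theta}\Big),
\]
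whenever $0<\theta<1$ and $b>0$. Since $\mu_2\ge|\mu_0|$, we have
$b\le2\theta a^4$, and $b>0$ gives
$3|\mu_0|<\sqrt{8\theta}\,a\le(1+2\theta)a$. Two applications of the
arithmetic-geometric mean inequality then show that
\[
B\ge\frac3{2(1-\theta)}+\frac1{2\theta a^4}
\ge\frac2{a\,(\theta(1-\theta)^3)^{1/4}}
\ge\frac8{(3-2\theta)a}\ge\frac8{4a-3|\mu_0|}\ge T .
\]
\end{remark}

\end{document}
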